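\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\db}{\bar\partial}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[Rectifiable cycles with complex tangent planes]{On the structure of rectifiable cycles\\ with complex tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

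\begin{document}

\begin{abstract}
We find the integrability of the multiplicity which forces a rectifiable cycle with complex tangent planes to be a holomorphic chain. Let $H$ be a concave function, vanishing only at $0$, such that $H(t)/\log t$ has a limit in $[0,\infty]$ at infinity. We prove that the structure theorem of King, Harvey--Shiffman and Alexander holds for integer cycles of locally finite $H$-mass if and only if
$$\int_1^\infty \frac{H(t)}{t^2}\,dt=\infty,$$
and that it holds for real cycles if and only if, in addition, $H(0^+)>0$. No hypothesis on the support is needed for real currents of locally finite mass and size, while the theorem is false modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a rectifiable cycle of dimension $2k$ in an open subset of $\C^n$, carried by a set $E$ with multiplicity $\theta$, and suppose that almost all the tangent planes of $E$ are complex. One would like to conclude that $T$ is a holomorphic chain, that is, a locally finite sum of analytic varieties with constant multiplicities. For integer currents of locally finite mass, this was proved by King \cite{King} when $\theta>0$, and by Harvey and Shiffman \cite{HS} when $\Haus^{2k+1}(\spt T)=0$. The conjecture that the latter hypothesis is superfluous was settled by Shiffman \cite{Sh} in codimension one and by Alexander \cite{Al} in general.

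Much less is known for other coefficients. For real currents, Teh and Yang obtained the conclusion when $\theta>0$ and $E$ has locally finite measure \cite{TY1}. For multiplicities of both signs they obtained it under a support hypothesis again, namely that the closed set $\spt T$ has locally finite $\Haus^{2k}$ measure \cite{TY2}. To our knowledge, it has remained open whether this can be replaced by the same condition on $E$, which would be the real counterpart of Alexander's theorem. We also know of no result for cycles modulo $p$, or for cycles of which one controls only the $H$-mass
$$\Mass_H(T):=\int_E H(|\theta|)\,d\Haus^{2k},$$
with $H$ concave. Objects of the latter kind, which may have infinite mass, arise in the approximation of the size minimization problem \cite{DH03}.

In this note we answer these questions in every dimension and codimension. The support hypothesis can be removed for real currents of locally finite size. Even the finiteness of the mass can be relaxed, and, under a mild regularity assumption on $H$, the exact condition is the divergence of $\int^\infty H(t)t^{-2}\,dt$. For example, Alexander's theorem remains true if $|\theta|/\log^\beta(2+|\theta|)$ is locally integrable with $\beta=1$, and it becomes false for every $\beta>1$. When the integral converges, and also modulo any $p\ge2$, we construct a nonzero cycle with complex tangent planes and compact support in $\C^2$.

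The positive results follow the scheme of \cite{Al}: a Cauchy formula for the slices settles the case $k=1$, and slicing gives the general case. For real currents of finite mass we stay close to that scheme. The main new points are a Stokes formula in principal value, which substitutes for the finiteness of the mass, and the construction which proves sharpness.

\section{Notation and Main Result}

Let $(G,\|\cdot\|)$ be a complete normed abelian group. We refer to \cite{Fl,W1,W2,DH12} for flat chains with coefficients in $G$, and to \cite{Fe} for currents. A rectifiable $G$-chain of dimension $m$ in $\R^N$ is written $T=\cur{E,\tau,\theta}$, where $E$ is a countably $m$-rectifiable Borel set, $\tau$ is an orientation, and $\theta\colon E\to G\setminus\{0\}$ is a Borel function. Its mass as a flat chain, defined by relaxation from polyhedral chains, equals
$$\Mass_G(T)=\int_E\|\theta\|\,d\Haus^m;$$
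see \cite[\S6]{W1}, and \cite{CDMS} for a detailed proof in the case of real rectifiable currents. The \emph{size} of $T$ is $\Haus^m(E)$. We keep the symbol $\Mass$ for the usual mass of currents. An integer rectifiable current $A$ and an element $g\in G$ give a $G$-chain $gA$, with $\Mass_G(gA)\le\|g\|\Mass(A)$ and $\partial(gA)=g\,\partial A$.

We use the following standard facts on compactly supported rectifiable chains.
\begin{itemize}
\item[(F1)] A series which converges absolutely in mass has a rectifiable sum, and its boundary can be computed term by term in the flat topology.
\item[(F2)] The push-forward by a Lipschitz map is obtained by adding the multiplicities, with signs, along the fibres, and it commutes with $\partial$. A compactly supported $m$-cycle in $\R^m$ is zero.
\item[(F3)] If $f\colon\R^N\to\R^l$ is Lipschitz, then for a.e.\ $y$ the slice $\langle T,f,y\rangle$ is carried by $E\cap f^{-1}(y)$ with multiplicity $\theta$, and $\partial\langle T,f,y\rangle=(-1)^l\langle\partial T,f,y\rangle$. Moreover $\int\Mass_G(\langle T,f,y\rangle)\,dy\le \operatorname{Lip}(f)^l\,\Mass_G(T)$. If $l=1$, then for a.e.\ $t$
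$$\partial(T\res\{f<t\})=(\partial T)\res\{f<t\}+\langle T,f,t\rangle.$$
\item[(F4)] If $m\geq1$ and $\spt T\subset B(x,r)$, the cone $x*T$ satisfies $\partial(x*T)=T-x*\partial T$ and $\Mass_G(x*T)\le r\,\Mass_G(T)$.
\end{itemize}

Given an open set $\Omega$, a \emph{$G$-cycle in $\Omega$} is a triple $T=\cur{E,\tau,\theta}$ such that $E\subset\Omega$ and, for every open $U\Subset\Omega$, the restriction $T\res U$ is a rectifiable chain with finite mass $\Mass_G$ whose boundary is supported outside $U$. A chain or cycle of dimension $2k$ in $\C^n$ is \emph{complex} if its tangent plane is a complex subspace $\Haus^{2k}$-a.e. In this case we always use the complex orientation and write $T=\cur{E,\theta}$. A \emph{holomorphic chain} in $\Omega$ is a sum $\sum_j g_j\cur{V_j}$, where the $V_j$ are the irreducible components of an analytic subset of $\Omega$ of pure dimension $k$. Being a holomorphic chain is a local property.

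\begin{assumption}\label{a:H}
We consider a function $H\colon[0,\infty)\to[0,\infty)$ such that:
\begin{itemize}
\item[$(H1)$] $H$ is concave, $H(0)=0$, and $H(t)>0$ for $t>0$;
\item[$(H2)$] $H(t)/\log t$ has a limit in $[0,\infty]$ as $t\to\infty$.
\end{itemize}
\end{assumption}

By $(H1)$, $H$ is non-decreasing and subadditive; it may jump at $0$. We denote by $\Z_H$ and $\R_H$ the groups $\Z$ and $\R$ with the norm $H(|\cdot|)$, and by $\Mass_H$ the corresponding mass. Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $1\le k<n$ and let $H$ satisfy Assumption \ref{a:H}.
\begin{itemize}
\item[$(i)$] All complex $\Z_H$-cycles of dimension $2k$ in open subsets of $\C^n$ are holomorphic chains if and only if
\begin{equation}\label{e:div}
\int_1^\infty\frac{H(t)}{t^2}\,dt=\infty.
\end{equation}
\item[$(ii)$] The same holds for $\R_H$-cycles if and only if \eqref{e:div} holds and $H(0^+)>0$.
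\end{itemize}
\end{theorem}

Alexander's theorem is the case $H(t)=t$ of $(i)$. The choice $H(t)=1+t$ for $t>0$ in $(ii)$ corresponds to the following statement, which contains the structure theorems of both \cite{Al} and \cite{TY2}.

\begin{theorem}\label{t:size}
A closed, complex, real rectifiable current with locally finite mass and size is a holomorphic chain with real coefficients.
\end{theorem}

The proofs are divided into three propositions. An $\R_H$-cycle need not act on differential forms, since $\theta$ need not be integrable. We first show that under \eqref{e:div} it still annihilates exact forms in the sense of a principal value. This is in the spirit of Aleksandrov's theorem on the $A$-integral \cite{Ale}.

\begin{proposition}\label{p:stokes}
Assume $(H1)$, \eqref{e:div} and $H(0^+)>0$. Let $T=\cur{E,\tau,\theta}$ be a $2$-dimensional $\R_H$-cycle in $\Omega\subset\R^N$, and let $B\Subset\Omega$ be a ball. Then there are Borel sets $E_j\subset E\cap B$ and numbers $\e_j\to0$ such that $\theta$ is integrable on $E_j$, $\Haus^2((E\cap B)\setminus E_j)\to0$, and
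\begin{equation}\label{e:stokes}
\Big|\int_{E_j}\langle d\omega,\tau\rangle\,\theta\,d\Haus^2\Big|\le\e_j\big(\|\omega\|_\infty+\|d\omega\|_\infty\big)
\end{equation}
for every smooth $1$-form $\omega$ with compact support in $B$.
\end{proposition}

This weak form of closedness suffices to recognize holomorphic curves.

\begin{proposition}\label{p:curves}
Let $B\subset\C^n$ be a ball and let $E\subset B$ be a countably $2$-rectifiable Borel set with complex tangent planes. Let $\theta\colon E\to\R\setminus\{0\}$ be a Borel function with
\begin{equation}\label{e:log}
\int_E\log(2+|\theta|)\,d\Haus^2<\infty.
\end{equation}
If the conclusion of Proposition \ref{p:stokes} holds, then $\cur{E,\theta}$ is a holomorphic chain in $B$.
\end{proposition}

When the integral in \eqref{e:div} converges, complex chains are instead so flexible that they span every boundary. This holds over an arbitrary group.

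\begin{proposition}\label{p:fill}
Let $g\in G$ satisfy
\begin{equation}\label{e:conv}
\sum_{j=0}^\infty 2^{-j}\|2^jg\|<\infty.
\end{equation}
For every compactly supported integer rectifiable $2$-current $A$ in $\C^n$ and every $\delta>0$ there is a complex $G$-chain $P$, supported in the $\delta$-neighbourhood of $\spt A$, such that
$$\partial P=g\,\partial A\qquad\text{and}\qquad\Mass_G(P)\le C(g,n)\,\Mass(A).$$
If $g\neq0$, there is a nonzero complex $2$-dimensional $G$-cycle with compact support in $\C^2$.
\end{proposition}

\begin{remark}
Condition \eqref{e:conv} holds for every element of finite order, and for $\Z$ with the norm $|\cdot|^\alpha$, $0<\alpha<1$. Hence the structure theorem fails for rectifiable cycles modulo $p$, and for integer cycles of finite $\alpha$-mass.
\end{remark}

If $H(0^+)=0$, a trivial obstruction in Theorem \ref{t:main}$(ii)$ comes from series of varieties which are not locally finite. Our last proposition shows that the size condition cannot be dropped from Theorem \ref{t:size} even if such series are admitted in the conclusion.

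\begin{proposition}\label{p:mass}
There is a nonzero closed, complex, real rectifiable $2$-current in $\C^2$ with finite mass and compact support. It is not locally of the form $\sum_jc_j\cur{V_j}$, with $V_j$ analytic curves and $\sum_j|c_j|\Haus^2(V_j)<\infty$.
\end{proposition}

\section{Proof of Proposition \ref{p:stokes}}

We combine a Calder\'on--Zygmund decomposition with a variant of the Federer--Fleming deformation. Where the $H$-mass of $T$ has density larger than $\lambda$, we replace $T$ by triangles whose multiplicities are read from $0$-dimensional slices. The slices are chosen so that the set where the density exceeds a fixed multiple of $\lambda$ does not contribute. The resulting errors can then be integrated in $\lambda$.

\begin{proof}[Proof of Proposition \ref{p:stokes}]
We may assume that $T$ is a compactly supported cycle in the whole space. Indeed, by (F3) there is a ball $B'$ with $B\Subset B'\Subset\Omega$ such that $\Gamma:=\partial(T\res B')$ is rectifiable. Then $T\res B'-e_{N+1}*\Gamma$ is a cycle in $\R^{N+1}$. The cone has positive distance from $\overline B\times\{0\}$, so a fixed cutoff in $x_{N+1}$ extends the test forms to forms which vanish near it.

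Below, $C$ denotes dimensional constants. Note that $\Haus^2(E)<\infty$, because $H(0^+)>0$.

\smallskip
{\it Step 1: the covering.} Set
$$\nu:=H(|\theta|)\Haus^2\res E,\qquad \nu^*(x):=\sup_{r>0}r^{-2}\nu(B(x,r)).$$
Since $E$ is rectifiable, $H(|\theta|)\le \nu^*<\infty$ a.e.\ on $E$. Fix a large $\lambda$ and define
$$\rho(x):=\sup\big(\{0\}\cup\{r-|x-y|\,:\,\nu(B(y,r))>\lambda r^2\}\big),\qquad U:=\{\rho>0\}.$$
The function $\rho$ is $1$-Lipschitz, the set $U$ is open and bounded, and
\begin{equation}\label{e:rho}
\{\nu^*>\lambda\}\subset U\subset\{\nu^*>\lambda/4\},\qquad \nu(B(x,r))\le\lambda r^2\quad\text{if }r>\rho(x).
\end{equation}
Take a maximal family of disjoint balls $B(x_i,\rho(x_i)/100)$ with $x_i\in U$. Put $r_i:=\rho(x_i)/20$, $B_i:=B(x_i,2r_i)$ and $d_i:=|\cdot-x_i|$. By maximality the balls $B(x_i,r_i)$ cover $U$. On $B_i$ we have $18r_i\le\rho\le22r_i$, so that $B_i\subset U$. Write $i\sim j$ if $i\ne j$ and $B_i\cap B_j\neq\emptyset$. In this case $r_j\le2r_i$, and hence each $i$ has at most $C$ neighbours. By \eqref{e:rho},
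\begin{equation}\label{e:upper}
\nu(B(x_i,24r_i))\le576\,\lambda r_i^2.
\end{equation}

Let $K\ge1$ be a dimensional constant to be chosen, and let $Z:=\{\nu^*>K\lambda\}$. Each $x\in Z\cap B_i$ is the centre of a ball with $\nu(B(x,s))>K\lambda s^2$, and $s\le\rho(x)\le22r_i$ by \eqref{e:rho}. By \eqref{e:upper} and the $5r$-covering lemma,
\begin{equation}\label{e:content}
Z\cap B_i\ \text{ is covered by balls with radii $s_a$ such that }\ \sum\nolimits_a s_a^2\le Cr_i^2/K.
\end{equation}

\smallskip
{\it Step 2: the choice of the slices.} For $i<j$ with $i\sim j$, call a pair $(s,t)\in(r_i,2r_i)\times(r_j,2r_j)$ \emph{good} if
\begin{equation}\label{e:good}
\sum_{y\in E\cap\{d_i=s,\,d_j=t\}}H(|\theta(y)|)\le Kr_i^{-2}\,\nu(B_i\setminus Z).
\end{equation}
By \eqref{e:content}, the image of $Z\cap B_i$ under $(d_i,d_j)$ has area at most $Cr_i^2/K$. Applying the area formula and Chebyshev's inequality on $(E\cap B_i)\setminus Z$, we conclude that the bad pairs have area at most $Cr_i^2/K$.

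We choose $t_i\in(r_i,2r_i)$ by induction on $i$, in such a way that:
\begin{itemize}
\item[(a)] $(t_j,t_i)$ is good for every neighbour $j<i$;
\item[(b)] for every neighbour $j>i$, the set of $t$ such that $(t_i,t)$ is bad has length at most $r_i/\sqrt K$;
\item[(c)] $\Mass_H(\langle T,d_i,t_i\rangle)\le K\nu(B_i)/r_i$.
\end{itemize}
Each condition excludes a set of length at most $Cr_i/\sqrt K$. For (a) this follows from (b) at the earlier stages, for (b) from Fubini's theorem, and for (c) from (F3). We fix $K$ so large that a set of positive measure remains. We can then also require that the formulas in (F3) hold at $t_i$ for the chains which are sliced by $d_i$ in the next step. These are finitely many, and they depend only on $t_1,\dots,t_{i-1}$.

Let $D_i:=B(x_i,t_i)$ and $S_i:=\partial D_i$. By \eqref{e:div} $H$ is unbounded, hence strictly increasing, and for large $\lambda$ we can define $Q=Q(\lambda)$ by $H(Q)=576K\lambda$. By \eqref{e:upper} and \eqref{e:good}, we have $|\theta|\le Q$ on $E\cap S_i\cap S_j$ for $i\neq j$. Concavity gives $t\le QH(t)/H(Q)$ for $0\le t\le Q$, and therefore
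\begin{equation}\label{e:points}
\sum_{y\in E\cap S_i\cap S_j}|\theta(y)|\le\frac Q\lambda\,r_i^{-2}\,\nu(B_i\setminus Z)\qquad\text{for }i<j.
\end{equation}

\smallskip
{\it Step 3: the replacement.} Put $V_0:=\emptyset$, $V_i:=D_1\cup\dots\cup D_i$, and
$$T_i:=T\res(D_i\setminus V_{i-1}),\qquad A_i:=\langle T\res V_{i-1}^c,d_i,t_i\rangle,\qquad T_{ij}:=A_i\res(D_j\setminus V_{j-1})\quad(j>i).$$
The chain $A_i$ is carried by $S_i\setminus V_i\subset U$. Thus $A_i=\sum_{j>i}T_{ij}$, where only neighbours of $i$ contribute. By (F3) and induction on $i$,
\begin{equation}\label{e:faces}
\partial(T\res V_i^c)=-\sum_{j\le i}A_j\res V_i^c,\qquad\partial T_i=\sum_{j>i}T_{ij}-\sum_{j<i}T_{ji}.
\end{equation}
In particular $\partial A_i=\sum_{l<i}\langle A_l\res V_{i-1}^c,d_i,t_i\rangle$. The chain $T_{ij}$ is obtained by restricting $A_i$ successively to $D_{i+1}^c,\dots,D_{j-1}^c,D_j$. The operation involving $D_l$ restricts the boundary and adds or subtracts a slice carried by $E\cap S_i\cap S_l$. Hence
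$$\partial T_{ij}=\sum\nolimits_a\theta_a\cur{y_a},\qquad\theta_a=\pm\theta(y_a),$$
with at most one term for each $l\sim i$ and each point of the finite set $E\cap S_i\cap S_l$. Since this chain is a boundary, $\sum_a\theta_a=0$. Therefore the sum of oriented triangles $P_{ij}:=\sum_a\theta_a\cur{x_i,x_j,y_a}$ satisfies
$$\partial P_{ij}=x_j*\partial T_{ij}-x_i*\partial T_{ij}=\partial(x_i*T_{ij}-x_j*T_{ij}).$$
Set $P:=\sum_{i<j}P_{ij}$. By (F1), (F4) and \eqref{e:faces},
$$\partial(T\res U)=\sum_i\partial(x_i*\partial T_i)=\partial\sum_{i<j}(x_i*T_{ij}-x_j*T_{ij})=\partial P.$$
Here the series of cones and the series of triangles converge absolutely in $\Mass_H$: by (c) and \eqref{e:good}, both are bounded by $C\sum_i\nu(B_i)\le C\nu(\R^N)$. Finally, by \eqref{e:points} and \eqref{e:rho}, the usual mass of $P$ satisfies
$$\Mass(P)\le C\,\frac Q\lambda\sum_i\nu(B_i\setminus Z)\le C\,\frac{Q(\lambda)}\lambda\,\nu(\{\lambda/4<\nu^*\le K\lambda\})=:e(\lambda).$$

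\smallskip
{\it Step 4: conclusion.} We have $|\theta|\le Q$ a.e.\ on $E\setminus U$. Hence $T':=T\res U^c+P$ is a compactly supported $\R_H$-cycle with integrable multiplicity. By (F2), its push-forward by any smooth map $(f_1,f_2)\colon\R^N\to\R^2$ vanishes. By the area formula, the integral of $df_1\wedge df_2$ over $T'$ is then zero. Since $d\omega$ is a finite sum of such forms,
$$\Big|\int_{E\setminus U}\langle d\omega,\tau\rangle\,\theta\,d\Haus^2\Big|\le e(\lambda)\|d\omega\|_\infty.$$
Moreover $\Haus^2(E\cap U)\to0$ as $\lambda\to\infty$, by \eqref{e:rho}. It remains to show that $\liminf_{\lambda\to\infty}e(\lambda)=0$. By Fubini's theorem,
$$\int^\infty e(\lambda)\,\frac{d\lambda}{Q(\lambda)}\le C\log(4K)\,\nu(\R^N)<\infty.$$
On the other hand,
$$\int^\infty\frac{d\lambda}{Q(\lambda)}=\frac1{576K}\int^\infty\frac{H'(t)}t\,dt=\infty,$$
because $\int_1^\infty H(t)t^{-2}\,dt=H(1)+\int_1^\infty H'(t)t^{-1}\,dt$.
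\end{proof}

\section{Proof of Proposition \ref{p:curves}}

Let $\Sigma$ be the support of $\Haus^2\res E$ in $B$. We may assume $E\subset\Sigma$. By \eqref{e:log} we have $\Haus^2(E)<\infty$, so almost every fibre of a Lipschitz map $E\to\C$ is finite. In the plane, we write $\db:=\partial/\partial\bar z$ and $\Cau\mu:=\mu*\frac1{\pi z}$, so that $\db\,\Cau\mu=\mu$.

The first lemma takes the place of the Cauchy formula of \cite{Al}.

\begin{lemma}\label{l:trace}
Let $f,\varphi\colon\C^n\to\C$ be Lipschitz, with $\spt\varphi\Subset B$, and let $W\subset\C$ be open. Assume that $f$ and $\varphi$ are holomorphic near each point of $E\cap\spt\varphi\cap f^{-1}(W)$. Then
$$a(\zeta):=\sum_{x\in E\cap f^{-1}(\zeta)}\theta(x)\varphi(x)$$
agrees a.e.\ in $W$ with a holomorphic function.
\end{lemma}

\begin{proof}
We may assume that $W$ is bounded. Define $a_j\in L^1(W)$ in the same way as $a$, with $E_j$ in place of $E$. Given $\psi\in C_c^\infty(W)$, let $\omega_\delta:=\varphi_\delta\,\psi(f_\delta)\,df_\delta$, where $f_\delta$ and $\varphi_\delta$ are mollifications. Then
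$$d\omega_\delta=\psi(f_\delta)\,d\varphi_\delta\wedge df_\delta+\varphi_\delta\,(\db\psi)(f_\delta)\,d\bar f_\delta\wedge df_\delta.$$
At a point outside $\spt\varphi\cap f^{-1}(W)$ this vanishes for small $\delta$. At the other points of $E$, the first term tends to a form of type $(2,0)$, which vanishes on complex lines. At the same points, $\langle d\bar f\wedge df,\tau\rangle$ is $2i$ times the tangential Jacobian of $f$. By \eqref{e:stokes}, dominated convergence and the area formula,
$$\Big|\int_W a_j\,\db\psi\Big|\le C\e_j\big(\|\psi\|_\infty+\|\db\psi\|_\infty\big),$$
with $C$ independent of $j$ and $\psi$. By the Hahn--Banach theorem there are measures $\beta_j,\mu_j$ on $W$, of total variation at most $C\e_j$, such that $\db(a_j-\beta_j)=\mu_j$. Thus $F_j:=a_j-\beta_j-\Cau\mu_j$ is holomorphic in $W$, and $\|F_j-a_j\|_{L^1(W)}\to0$.

Since $a_j=a$ outside $f(E\setminus E_j)$, whose area tends to $0$, we get $F_j\to a$ in measure. Moreover
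$$\log^+|F_j(\zeta)|\le|F_j(\zeta)-a_j(\zeta)|+\sum_{x\in E\cap f^{-1}(\zeta)}\log(1+|\theta(x)\varphi(x)|).$$
By \eqref{e:log} and the area formula, the subharmonic functions $\log^+|F_j|$ are bounded in $L^1(W)$. Hence $\{F_j\}$ is locally uniformly bounded, and Montel's theorem concludes the proof.
\end{proof}

Next we need many functions to which Lemma \ref{l:trace} applies. The following is a Lipschitz version of the Ahlfors--Beurling--Alexander estimate (see \cite{Al73}). We deduce it from Uy's theorem \cite{Uy} (see also \cite{Kh}): if $K\subset\C$ is compact and has positive area, then there is a bounded nonconstant Lipschitz function on $\C$ which is holomorphic outside $K$.

\begin{lemma}\label{l:uy}
Let $A\subset\C$ be an open set with area less than $c$. There is a Lipschitz function $h\colon\C\to\C$, holomorphic in $A$, such that $|h(z)-\bar z|\le2\sqrt c$ for $|z|\le1$.
\end{lemma}

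\begin{proof}
Let $\mu$ be a complex measure on the closed unit disc which annihilates all Lipschitz functions that are holomorphic in $A$. By the Hahn--Banach theorem it suffices to prove that $|\int\bar z\,d\mu|\le2\sqrt{c/\pi}\,\|\mu\|$.

We claim that $u:=\Cau\mu$ vanishes a.e.\ outside $A$. Otherwise $u\ne0$ on a compact set $K\subset\C\setminus A$ of positive area. Let $h$ be given by Uy's theorem. Then $b:=\db h$ is bounded, supported in $K$, and nonzero by Liouville's theorem. For $\psi\in C_c^\infty(\C)$, the function
$$\Cau(\psi b)=\psi h-\Cau(h\,\db\psi)$$
is holomorphic in $A$. It is Lipschitz, because the gradient of $h\,\db\psi$ is bounded and compactly supported. Hence $0=\int\Cau(\psi b)\,d\mu=-\int\psi bu$ for every $\psi$. Thus $bu=0$ a.e., a contradiction.

Since $u$ is holomorphic outside the closed unit disc, the claim shows that it vanishes there. Therefore
$$\Big|\int\bar z\,d\mu\Big|=\Big|\int_Au\Big|\le\|\mu\|\,\sup_\zeta\int_A\frac{d\Haus^2(z)}{\pi|z-\zeta|}\le2\sqrt{c/\pi}\,\|\mu\|.\qedhere$$
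\end{proof}

\begin{lemma}\label{l:density}
There is $c=c(n)>0$ such that $\Haus^2(E\cap B(x,r))\ge cr^2$ whenever $x\in\Sigma$ and $B(x,r)\Subset B$.
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=1$. Suppose that $\Haus^2(E\cap B(0,1))<c$. The projection of $E\cap B(0,1)$ on the $l$-th coordinate is contained in an open set with area less than $c$. Let $h_l$ be the corresponding function from Lemma \ref{l:uy}, and define on $B(0,1)$
$$f_0(z):=\sum_{l=1}^nz_lh_l(z_l),\qquad f_l(z):=f_0(z)+\frac{z_l}8\quad(1\le l\le n).$$
These functions are holomorphic near each point of $E\cap B(0,1)$, and they extend to Lipschitz functions on $\C^n$. Let $f$ be any one of them. If $c$ is small, then $|f(z)-|z|^2|\le1/4$ on $B(0,1)$. With $W:=\{\operatorname{Re}\zeta<1/2\}$, it follows that
$$B(0,1/2)\subset B(0,1)\cap f^{-1}(W)\subset\{|z|^2<3/4\}.$$

We apply Lemma \ref{l:trace} to $\varphi=\chi p$, where $p$ is a holomorphic monomial and $\chi\in C_c^\infty(B(0,1))$ equals $1$ on $\{|z|^2\le3/4\}$. The function $a$ vanishes on $\{\operatorname{Re}\zeta<-1/4\}$, and hence a.e.\ in $W$. So, for a.e.\ $\zeta\in W$, the weights $\theta$ on the finite set $E\cap B(0,1)\cap f^{-1}(\zeta)$ annihilate all polynomials. Since $\theta\ne0$, this set is empty.

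By the area formula, each of $df_0,\dots,df_n$ vanishes on the tangent line of $E$ at a.e.\ point of $E\cap B(0,1/2)$. The same is then true for all the $dz_l$. This is possible only if $\Haus^2(E\cap B(0,1/2))=0$, which contradicts $0\in\Sigma$.
\end{proof}

We conclude with a determinant argument on moments, of the type used in \cite{HL}.

\begin{proof}[Proof of Proposition \ref{p:curves}]
For $n=1$, Lemma \ref{l:trace} says that the real function $\theta$, extended by zero, is holomorphic and hence constant. Let $n\geq2$. By Lemma \ref{l:density} and \cite[2.10.19]{Fe}, $\Sigma$ has locally finite $\Haus^2$ measure. Fix a point of $\Sigma$, say $0$. Almost every complex hyperplane through $0$ meets $\Sigma$ in an $\Haus^1$-null set \cite[Theorem 2.4.4]{King}. By Fubini's theorem, almost every hyperplane is also transversal to the tangent line of $E$ at a.e.\ point. Choose coordinates $(z,w)\in\C\times\C^{n-1}$ in which $\{z=0\}$ has both properties.

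There are then a small $s>0$ and a disc $\Delta\ni0$ such that $Y:=\Delta\times\{|w|<s\}\Subset B$ and $\Sigma$ does not meet $\overline\Delta\times\{|w|=s\}$. We apply Lemma \ref{l:trace} with $f=z$ and a suitable cutoff. For every monomial $p(w)$ we obtain a holomorphic function $a_p$ on $\Delta$ such that
$$a_p(z)=\sum_{w\,:\,(z,w)\in E\cap Y}\theta(z,w)\,p(w)\qquad\text{for a.e.\ }z\in\Delta.$$
For some $d$, the fibre over $z$ has at most $d$ points for all $z$ in a set of positive area.

Fix a coordinate $w_l$. Consider the matrix with entries $a_{p\,w_l^i}$, whose rows are indexed by the monomials $p$ and whose columns are indexed by $i=0,\dots,d$. Its minors of order $d+1$ vanish on a set of positive area, hence identically. So the columns are linearly dependent over the field of meromorphic functions. Clearing denominators and common zeros, we find holomorphic functions $c_0,\dots,c_d$ on $\Delta$, with no common zero, such that $\sum_ic_i\,a_{p\,w_l^i}=0$ for every $p$. As polynomials interpolate on finite sets, $q_l(z,w):=\sum_ic_i(z)w_l^i$ vanishes on almost every fibre of $E\cap Y$.

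The analytic set $V:=Y\cap\{q_1=\dots=q_{n-1}=0\}$ has finite fibres over $\Delta$, so its dimension is at most one. By transversality and the area formula, it contains almost all of $E\cap Y$, and therefore all of $\Sigma\cap Y$. Extend $\theta$ by zero to $V$. Near a point where $V$ is a smooth curve, apply Lemma \ref{l:trace} with $f$ a linear function which is a local coordinate on $V$, and with $\varphi$ a cutoff. We obtain that $\theta$ agrees a.e.\ with a holomorphic function, which is real and hence constant. The regular part of an irreducible curve is connected, so $\theta$ is a.e.\ constant on each one-dimensional irreducible component of $V$.
\end{proof}

\section{Proof of Proposition \ref{p:fill}}

A closed curve in $\C^2$ cannot bound a complex current unless the integral of $w\,dz$ along it vanishes. We will move this obstruction, through complex chains, to smaller and smaller curves with larger and larger multiplicity. At the $j$-th step the multiplicity is $2^j$ and the area used is of order $2^{-j}$, which explains \eqref{e:conv}. Each step leaves an error which is not complex. The difficulty is to make these errors summable without spending more area.

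We call $p(z,w)$ \emph{admissible of degree $d$} if it is a product of $d$ factors, each of the form $w-a/z$ or $w-b$ with $a,b\in\C$. We denote by $\gamma_r(p)$ the sum of the $d$ corresponding loops $z\mapsto(z,a/z)$ or $z\mapsto(z,b)$, where $z$ runs counterclockwise along $\{|z|=r\}$. Note that $\gamma_r(p)-\gamma_{r'}(p)$ bounds a sum of $d$ complex annuli.

\begin{lemma}\label{l:cut}
Let $p,q$ be admissible of degree $d\ge2$, let $M\ge d$ be an integer, and let $R\ge1$ and $\delta,\eta\in(0,1/2]$. Assume that:
\begin{itemize}
\item[$(i)$] $q\ne0$ and $|p/q-1|\le\eta$ whenever $1\le|z|\le4$ and $|w|\ge R$;
\item[$(ii)$] if $|z|=1$ and $|p|\le2^{-M}|q|$, then $w$ is within distance $\delta$ of a zero of $p(z,\cdot)$; if $|z|=4$ and $|q|\le2^{-M}|p|$, then $w$ is within distance $\delta$ of a zero of $q(z,\cdot)$.
\end{itemize}
Then $\gamma_1(p)-\gamma_1(q)=\partial P+\partial S$, where $P$ and $S$ are integral currents supported in $\{|z|\le4,\,|w|\le R\}$, $P$ is complex, and
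$$\Mass(P)\le CMR^2,\qquad\Mass(S)\le CM^4R\,(\delta+\eta)$$
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $X$ be the divisor of $p-(z/2)^Mq$ in $\{1<|z|<4,\,|w|<R\}$. Its projections on the two axes have multiplicity at most $d$ and $d+M$ almost everywhere. The area of a complex curve is the sum of the areas of its projections, so $\Mass(X)\le CMR^2$.

On the three faces of the domain we consider, for $t\in[0,1]$, the functions
$$F_t:=\begin{cases}p-t(z/2)^Mq&\text{on }\{|z|=1\},\\ q-t(2/z)^Mp&\text{on }\{|z|=4\},\\ (1-t)q+tp-(z/2)^Mq&\text{on }\{|w|=R\}.\end{cases}$$
By $(i)$, none of them vanishes where two faces meet. On the first two faces, $F_t$ has $d$ zeros over each point of the circle in the $z$-plane. By $(ii)$, they lie within distance $\delta$ of $\gamma_1(p)$ and $\gamma_4(q)$, respectively. On the third face, $F_t$ has $M$ zeros over each point of $\{|w|=R\}$. They satisfy $|(z/2)^M-1|\le\eta$, so they lie within distance $C\eta$ of the boundary of
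$$Y:=\sum_{\xi^M=1}\cur{\{2\xi\}\times\{|w|\le R\}}.$$

For $t=1$, the zeros trace cycles $\Gamma^1,\Gamma^2,\Gamma^3$ with $\partial X=-\Gamma^1+\Gamma^2+\Gamma^3$. For $t=0$, they trace $\gamma_1(p)$, $\gamma_4(q)$ and $\partial Y$. As $t$ varies, the zeros, counted with multiplicity, sweep out semialgebraic $2$-chains $S^1,S^2,S^3$ such that
$$\partial S^1=\Gamma^1-\gamma_1(p),\qquad\partial S^2=\Gamma^2-\gamma_4(q),\qquad\partial S^3=\Gamma^3-\partial Y.$$
(To define them, triangulate the product of the circle with $[0,1]$ so that the zeros are continuous semialgebraic functions on each triangle, and add up the images.)

Each $S^i$ is carried by the subset $L$ of its face on which $F_0\overline{F_1}\in(-\infty,0]$. Outside the curve $\{F_0=0\}$, a point of $L$ determines $t$, so the multiplicity of $S^i$ is at most $M$. The set $L$ has dimension at most $2$, and it is described by a bounded number of polynomial conditions of degree at most $CM$. Almost every real affine $2$-plane therefore meets it in at most $CM^2$ points. The integral-geometric formula gives $\Haus^2(L\cap B(x,r))\le CM^2r^2$ for every ball (see \cite[Chapter 5]{YC}).

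Now $L$ lies within distance $\sigma$ of at most $M$ loops of length at most $CR$, where $\sigma=\delta$ or $\sigma=C\eta$. Hence it is covered by $CMR/\sigma$ balls of radius $2\sigma$, and $\Mass(S^i)\le CM^4R\sigma$.

Finally, $\gamma_4(q)-\gamma_1(q)=\partial Y'$, where $Y'$ is a sum of complex annuli with $\Mass(Y')\le CdR^2$. We take $P:=Y+Y'-X$ and $S:=S^2+S^3-S^1$.
\end{proof}

\begin{lemma}\label{l:disc}
Let $g$ satisfy \eqref{e:conv}, and let $D$ be the disc $\{w=\bar z,\,|z|\le1\}$, oriented by $z$. For every $\e>0$ there are a complex $G$-chain $P$ and an integer rectifiable current $S$, both with compact support in $\C^2$, such that $g\,\partial D=\partial P+g\,\partial S$ and $\Mass(S)\le\e$.
\end{lemma}

\begin{proof}
{\it Step 1: truncated exponentials.} Let $e_N(x):=\sum_{i=0}^Nx^i/i!$. From the identity
$$1-e^{-x}e_N(x)=\frac1{N!}\int_0^xe^{-t}t^N\,dt$$
we get
\begin{equation}\label{e:exp}
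|e^{-x}e_N(x)-1|\le e^{N/10}(e/10)^N\le3^{-N}\qquad\text{for }|x|\le N/10.
\end{equation}
In particular, the zeros of $e_N$ satisfy $|x|>N/10$. For $s>0$ we define the admissible function
$$p_{N,s}(z,w):=w^Ne_N\Big(-\frac s{zw}\Big)=\prod_{i=1}^N\Big(w-\frac{a_i}z\Big),\qquad\text{where }|a_i|<\frac{10s}N.$$

At a zero $x$ of $e_N$ we have $e_N'(x)=-x^N/N!$. If $s\ge N/4$ and $1\le|z|\le4$, it follows that at the corresponding zero of $p_{N,s}(z,\cdot)$
$$|\partial_wp_{N,s}|=\Big(\frac s{|z|}\Big)^{N-1}\frac{|x|^2}{N!}\ge C^{-N}.$$
If $\phi$ is a polynomial and $a$ is its zero closest to $w$, then $|w-a'|\ge|a-a'|/2$ for every other zero $a'$. Hence $|\phi(w)|\ge2^{-\deg\phi}|\phi'(a)||w-a|$, and for the same $s$ and $z$ we obtain
\begin{equation}\label{e:trans}
|p_{N,s}(z,w)|\ge C^{-N}\operatorname{dist}\big(w,\{p_{N,s}(z,\cdot)=0\}\big).
\end{equation}
The same estimate holds for $w^N-1$.

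\smallskip
{\it Step 2: doubling the multiplicity.} Let $N_0$ be large. For $j\ge0$ set
$$N_j:=N_0+j,\qquad r_j^2:=2^{-j}/N_j,\qquad\Gamma_j:=\gamma_{r_j}(p_{N_j,2^{-j}}).$$
The cycle $\Gamma_j$ bounds the sum of the flat discs $\{w=a_i\bar z/r_j^2,\,|z|\le r_j\}$, whose total area is at most $101\pi\,2^{-j}$. We claim that
\begin{equation}\label{e:step}
\Gamma_j-2\Gamma_{j+1}=\partial P_j+\partial S_j,\qquad\Mass(P_j)\le C2^{-j},\qquad\Mass(S_j)\le C2^{-j}N_j^3\,2^{-N_j},
\end{equation}
where $C$ is absolute, $P_j$ is complex, and $P_j,S_j$ are integral currents supported in $B(0,Cr_j)$.

Write $N=N_j$ and dilate $\C^2$ by $1/r_j$. Then $\Gamma_j$ becomes $\gamma_1(p_{N,N})$, and $2\Gamma_{j+1}$ becomes $\gamma_r(p_{N+1,N/2}^2)$ with $1/2\le r<1$. We apply Lemma \ref{l:cut} with
$$p:=(w^{N+2}-1)\,p_{N,N},\qquad q:=p_{N+1,N/2}^2,\qquad d:=2N+2,\qquad R:=10.$$
Setting $x=-N/(zw)$, we have
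$$\frac pq=(1-w^{-N-2})\,\frac{e_N(x)}{e_{N+1}(x/2)^2}.$$
By \eqref{e:exp}, hypothesis $(i)$ holds with $\eta=2^{-N}$ if $N_0$ is large. The points considered in $(ii)$ then have $|w|<10$, so that $|p|,|q|\le20^d$ there. By \eqref{e:trans}, the square of their distance from the relevant zeros is at most $C^N2^{-M}$. Thus $(ii)$ holds with $\delta=2^{-N}$ and $M=C_1N$, where $C_1$ is a large absolute integer. The lemma gives currents of mass at most $CN$ and $CN^42^{-N}$, respectively.

Moreover, $\gamma_1(w^{N+2}-1)$ bounds complex discs and $\gamma_1(q)-\gamma_r(q)$ bounds complex annuli, with total mass at most $CN$. Scaling back multiplies masses by $2^{-j}/N$, and \eqref{e:step} follows. We now fix $N_0$ so large that $\sum_j2^j\Mass(S_j)\le\e/2$.

\smallskip
{\it Step 3: from $\partial D$ to $\Gamma_0$.} Let $N=N_0$, $p:=w^{N-1}(w-1/z)$ and $q:=p_{N,1}$. For $1\le|z|\le4$ we have $p/q=1+O(|w|^{-2})$ as $w\to\infty$. For large $M$ and $R$, the hypotheses of Lemma \ref{l:cut} therefore hold with $\eta=C_NR^{-2}$ and $\delta=C_N2^{-M/N}$. Choosing $R=M^5$, we get $M^4R(\delta+\eta)\to0$ as $M\to\infty$. Both $\gamma_1(p)-\partial D$ and $\gamma_1(q)-\Gamma_0$ bound complex currents. Hence
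$$\partial D-\Gamma_0=\partial P_*+\partial S_*,$$
where $P_*,S_*$ are compactly supported integral currents, $P_*$ is complex and $\Mass(S_*)\le\e/2$.

\smallskip
{\it Step 4: summation.} For every $J$ we have
$$g\,\partial D=\partial\Big(gP_*+\sum_{j<J}(2^jg)P_j\Big)+g\,\partial\Big(S_*+\sum_{j<J}2^jS_j\Big)+(2^Jg)\Gamma_J.$$
By \eqref{e:conv} and \eqref{e:step}, the first series converges absolutely in $\Mass_G$, and its sum is complex. The last term bounds a chain of mass at most $C2^{-J}\|2^Jg\|$, which tends to $0$. We conclude by letting $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fill}]
We claim that for every $A$ and $\delta$ there are a complex $G$-chain $P'$ and an integer rectifiable current $A'$, supported in the $\delta$-neighbourhood of $\spt A$, such that
\begin{equation}\label{e:half}
g\,\partial A=\partial P'+g\,\partial A',\qquad\Mass_G(P')\le C(g,n)\Mass(A),\qquad\Mass(A')\le\tfrac12\Mass(A).
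\end{equation}
Approximate $A$ in mass by an integral current \cite[4.1.28]{Fe}, and apply to the latter the deformation theorem \cite[4.2.9]{Fe} with a fine grid. This gives $\partial A=\partial\Pi+\partial A''$, where $\Pi$ is an integer combination of grid squares, $\Mass(\Pi)\le C_0(n)\Mass(A)$ and $\Mass(A'')\le\Mass(A)/4$. The supports are as close to $\spt A$ as we wish.

Each square lies either in a complex line or in a Lagrangian plane of an affine copy of $\C^2$. In the second case, every round disc in it is the image of $D$ under a complex affine similarity. Up to an error of mass $\Mass(A)/8$, we can thus write $\Pi$ as a complex current plus a finite integer combination of small disjoint discs of this kind. On each disc we use the image of the chains given by Lemma \ref{l:disc} for $\e=1/(8C_0)$. This proves \eqref{e:half}.

We iterate \eqref{e:half}, using $2^{-i-1}\delta$ in place of $\delta$ at the $i$-th step. The sum of the resulting chains $P'$ is the required $P$.

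For the last assertion, let $A_\pm$ be the two hemispheres of the unit sphere of $\R^3\subset\C^2$, oriented so that they have the same boundary. Let $P_\pm$ be the corresponding chains for $\delta=1/2$. Then $P_+-P_-$ is a complex cycle with compact support. Let $\pi$ be the orthogonal projection onto the equatorial plane. By (F2), $\pi_\sharp P_+$ is the equatorial disc with multiplicity $g$, so $\spt P_+$ meets $\pi^{-1}(0)$. Every point of $\pi^{-1}(0)$ has distance at least $1$ from one of the two hemispheres. Hence $P_+\ne P_-$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:size}}

{\it Step 1: sufficiency for $k=1$.} Let $T=\cur{E,\theta}$ be a complex $\R_H$-cycle, and assume \eqref{e:div} and $H(0^+)>0$. By \eqref{e:div}, the limit in $(H2)$ is infinite. Hence $\log(2+t)\le CH(t)$ for $t>0$, and \eqref{e:log} holds locally. (This is the only use of $(H2)$.) By Propositions \ref{p:stokes} and \ref{p:curves}, $T$ is a holomorphic chain. If $T$ is a current as in Theorem \ref{t:size}, then Proposition \ref{p:curves} applies directly, with $E_j=E\cap B$ and $\e_j=0$.

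\smallskip
{\it Step 2: sufficiency for $k>1$.} In both settings we pass to positive currents, adapting \cite[Section 3]{TY2}. Given a Borel set $I\subset\R$, the current $T_I:=\cur{E\cap\{\theta\in I\},1}$ is integer rectifiable and positive, and it has locally finite mass. We show that it is closed.

Let $\pi\colon\C^n\to\C^{k-1}$ be complex linear and onto, and let $\mathrm{vol}$ be the volume form of $\C^{k-1}$. For a.e.\ $y$, the slice $\langle T,\pi,y\rangle$ satisfies the assumptions of Step 1, so it is a holomorphic chain. The slice $\langle T_I,\pi,y\rangle$ is the sum of those of its components whose multiplicity belongs to $I$, and is therefore closed. By \cite[4.3.2]{Fe}, $\partial T_I$ vanishes on $\alpha\wedge\pi^*\mathrm{vol}$ for every test $1$-form $\alpha$. By polarization, the forms $\pi^*\mathrm{vol}$ span the constant forms of type $(k-1,k-1)$. Hence $\partial T_I$ vanishes on test forms of type $(k,k-1)$ and $(k-1,k)$. It vanishes on the other types because $T_I$ is complex.

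By King's theorem \cite{King}, each $T_I$ is a holomorphic chain. Taking $I=\R$, we see that $E$ coincides a.e.\ with an analytic set $V$. Taking $I=(t,\infty)$ with $t$ rational, we see that $\{\theta>t\}$ coincides a.e.\ with a union of irreducible components of $V$. Thus $\theta$ is a.e.\ constant on each component. This proves Theorem \ref{t:size} and the sufficiency in Theorem \ref{t:main}$(ii)$.

Replacing $H$ by $1+H$ on $(0,\infty)$ gives an equivalent norm on $\Z$. Hence the sufficiency in $(i)$ follows from that in $(ii)$.

\smallskip
{\it Step 3: necessity.} If \eqref{e:div} fails, then $\sum_j2^{-j}H(2^j)<\infty$. So \eqref{e:conv} holds for $g=1$, both in $\Z_H$ and in $\R_H$. Let $T$ be the nonzero compactly supported cycle given by Proposition \ref{p:fill}. Then $T\times\cur{\C^{k-1}}$ is a complex cycle in $\C^{k+1}\subset\C^n$. If it were a holomorphic chain, $\spt T$ would be a compact analytic curve in $\C^2$, which is impossible.

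If $H(0^+)=0$, choose $c_j>0$ with $\sum_jH(c_j)<\infty$, and a convergent sequence of distinct parallel complex $k$-planes $V_j$. Then $\sum_jc_j\cur{V_j}$ is a complex $\R_H$-cycle which is not a holomorphic chain. \qed

\section{Proof of Proposition \ref{p:mass}}

We use an iteration similar to the one in Alberti's Lusin type theorem for gradients \cite{Alb}. Normalize $dd^c$ so that $dd^c\log|z|=\delta_0$ in $\C$. Let $\Lambda:=\Z+i\Z$, and let $\Phi\in W^{1,1}_{\rm loc}(\C)$ be a real $\Lambda$-periodic function with
$$dd^c\Phi=\sum_{\zeta\in\Lambda}\delta_\zeta-dx\wedge dy.$$
Let $\ell_1,\dots,\ell_4$ be the linear functions $z$, $w$, $z+w$, $z+iw$. The forms $\beta_a:=\ell_a^*(dx\wedge dy)$ are a basis of the constant real $(1,1)$-forms on $\C^2$.

Let $\sigma$ be a real $(1,1)$-form with $L^1$ coefficients which vanishes outside the unit ball $B$, and let $\e>0$. Choose real functions $f_a\in C_c^\infty(B)$ such that $\|\sigma-\sum_af_a\beta_a\|_{L^1}\le\e/2$ and $\|f_a\|_{L^1}\le C\|\sigma\|_{L^1}$. For $h>0$ set
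$$\psi:=h^2\sum_af_a\,\Phi(\ell_a/h),\qquad P:=h^2\sum_a\sum_{\zeta\in\Lambda}f_a\,\cur{\{\ell_a=h\zeta\}}.$$
By the Leibniz rule, $dd^c\psi-P+\sum_af_a\beta_a$ is a real $(1,1)$-form with $L^1$ norm $O(h)$. The mass of $P$ is a Riemann sum. Hence, for small $h$,
\begin{equation}\label{e:lusin}
\sigma+dd^c\psi=P+\sigma',\qquad\|\psi\|_{L^1}+\|\sigma'\|_{L^1}\le\e,\qquad\Mass(P)\le C\|\sigma\|_{L^1}+\e,
\end{equation}
where $\sigma'$ is again a real $(1,1)$-form which vanishes outside $B$.

Take a real $u_0\in C_c^\infty(B)$ with $\|u_0\|_{L^1}=2$. We iterate \eqref{e:lusin}, starting from $\sigma=dd^cu_0$ and using $\e=2^{-i}$ at the $i$-th step, $i\geq1$. The function $u:=u_0+\sum_i\psi_i$ is nonzero and supported in $\overline B$, and
$$T:=dd^cu=\sum_iP_i,$$
where the series converges absolutely in mass. Thus $T$ is closed, complex and rectifiable, with finite mass and compact support. It is nonzero, because a pluriharmonic function with compact support vanishes.

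Suppose that $T$ were locally a series as in the statement. We may take the $V_j$ distinct and irreducible. Fix $t>0$. By Lelong's lower bound for the area, the curves with $|c_j|>t$ form a locally finite family. Their union is the support of the restriction of $T$ to $\{|\theta|>t\}$, where $\theta$ is the multiplicity of $T$. For small $t$, this support would be a nonempty compact analytic curve in $\C^2$, a contradiction. \qed

\end{document}
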